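# The measure algebra, F_σ quotients, and a large continuum

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *open graph* is a graph on a separable metrizable space whose edge relation is open. Todorčević's axiom OCA says that every open graph has an uncountable clique or is countably chromatic. Let 𝕄 be the measure algebra. Ideals on ω are proper and contain the finite sets. Embeddings are injective Boolean homomorphisms and need not preserve infinite joins.

### Previous results

Dow and Hart [4] proved that OCA implies that 𝕄 does not embed into P(ω)/fin. The strongest extension I know is due to Selim [11, §3]. He isolated the property of 𝕄 used in their proof, and deduced that under OCA no atomless Maharam algebra embeds into P(ω)/fin. The following is essentially his property.

**Definition.** Let C be a subalgebra of B, and D a set of ultrafilters on C. An element b∈B *avoids* D if every u∈D has a member disjoint from b. The algebra B is *evasive* if it has a countable subalgebra C such that every countable set of ultrafilters on C is avoided by some nonzero b∈B.

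The measure algebra is evasive, since every countable subset of 2^ω misses a closed set of positive measure. Every algebra satisfying Selim's condition [11, Definition 3.3] is evasive. So are the algebra of Borel subsets of 2^ω and P(Y) for uncountable Y⊆2^ω: use the clopen sets and a suitable singleton. Evasiveness passes to superalgebras, so every complete algebra that is not ccc is evasive.

Dow and Hart asked the following questions, which to my knowledge have remained open.

* [4, Question 5.2] Is the non-embeddability of 𝕄 consistent with 𝔠>ℵ₂?
* [4, Question 5.4] Is it consistent that every complete Boolean algebra embeddable into P(ω)/fin is σ-centered?

If completeness is dropped, there are ZFC examples of non-σ-centered subalgebras of P(ω)/fin that are ccc (Bell [1]), and even ones carrying a strictly positive measure (Borodulin-Nadzieja with Inamdar [2] and with Żuchowski [3]).

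### New results

Let cov(ℳ) be the least number of meager sets covering the real line. Consider the following consequence of OCA.

> **wOCA.** Every open graph has an uncountable clique or has chromatic number less than cov(ℳ).

**Theorem A.** *If an evasive σ-complete Boolean algebra embeds into P(ω)/I for some F_σ ideal I, then there is an open graph with no uncountable clique and with chromatic number at least cov(ℳ). In particular, wOCA implies that 𝕄 does not embed into P(ω)/I for any F_σ ideal I.*

**Theorem B.** *Let λ≥ℵ₂ be regular, with μ^{ℵ₀}<λ for all μ<λ. Assume ♦({α<λ : cf α=ω₁}). Then some ccc extension satisfies MA + wOCA + 𝔠=λ.*

In L these hypotheses hold for λ=μ⁺ whenever cf μ>ω. Thus the non-embeddability of 𝕄 is consistent with MA and an arbitrarily large continuum, which answers Question 5.2 positively. Since OCA implies 𝔟=ℵ₂, it also follows that wOCA is strictly weaker than OCA.

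Theorem A therefore improves the theorems of Dow–Hart and Selim in both hypothesis and conclusion. The extension from fin to all F_σ ideals, including pathological ones, appears to be new even under OCA.

The class F_σ cannot be replaced by F_{σδ}. It is known that 𝕄 embeds, in ZFC, into the quotient by the ideal of sets of density zero [5, §491]. The next theorem shows that "evasive" cannot be replaced by "not σ-centered" either.

**Theorem C (ZFC).** *There is a complete Boolean algebra that embeds into P(ω)/fin and is not σ-centered. It can be chosen to carry a strictly positive finitely additive probability measure and to be completely generated by a countable set.*

This answers Question 5.4 negatively. Dually, βω∖ω has a nonseparable extremally disconnected continuous image in ZFC.

### Sources of the methods

The graph in §3 descends from Veličković's colouring [13]. Its extra coordinate is inspired by Moore's proof that OCA implies OCA_∞ [10]. In place of the exact liftings and uniformization theorems of [4], we use an approximately additive map and Bogolyubov's lemma from additive combinatorics.

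Theorem B adapts Todorčević's consistency proof for OCA [12]. Farah obtained a related unpublished result for graphs of size ℵ₁; see [6, §1]. The consistency of wOCA with large 𝔠 may be known to specialists, but I know no reference and give a proof.

## 2. Conventions

We write + for symmetric difference, in any Boolean algebra, and identify P(ω) with 2^ω.

Fix an F_σ ideal I. By Mazur's theorem [9] there is a monotone subadditive function ‖·‖:P(ω)→[0,∞] with ‖∅‖=0 such that

$$\|A\|=\sup_{l<\omega}\|A\cap l\|,\qquad I=\{A:\|A\|<\infty\}.$$

Write A≡A′ if A+A′∈I, and A≈_m A′ if ‖A+A′‖≤m. Each relation ≈_m is closed.

In §§3–5, κ denotes an infinite cardinal below cov(ℳ). A subset of a Polish space is *negligible* if it is a union of at most κ meager sets. A nonempty Polish space is not negligible in itself. By the Kuratowski–Ulam theorem, if Z⊆X×Y is negligible, then the section Z_x is negligible for all x outside a negligible set.

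Given a countable Boolean algebra C, taken discrete, let G=C^ω. This is a Polish group under +. Put G_n={f∈G : f↾n=0}. Let Γ be the countable subgroup of finitely supported elements, and let Γ_n=Γ∩G_n. For S⊆ω, the element 1_S∈G is 1 on S and 0 elsewhere.

## 3. The graph

Let B be σ-complete and evasive, as witnessed by C. Let Φ:B→P(ω) choose representatives for an embedding of B into P(ω)/I.

Call a∈B *large* if every countable set of ultrafilters on C is avoided by some nonzero b≤a. Then 1 is large, and the elements that are not large form an ideal.

**Lemma 1.** *Every large element is the join of two disjoint large elements.*

*Proof.* Suppose a is a counterexample. Then u={c∈C : a∧c is large} is an ultrafilter on C. For c∈C∖u, let D_c be a countable set witnessing that a∧c is not large. Choose a nonzero b≤a avoiding {u}∪⋃_{c∉u}D_c. Since b avoids u, we have b≤a∧c for some c∉u. But b also avoids D_c, a contradiction. ∎

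We can therefore fix pairwise disjoint large elements a_t, for t∈2^{<ω}. Let X be the Polish space 2^ω×G. For x=(z,f)∈X put

$$b_z(f)=\bigvee_n\big(a_{z\restriction n}\wedge f(n)\big),\qquad R_z=\Phi(b_z(1_\omega)),$$

$$P(x)=\Phi(b_z(f))\cap R_z,\qquad Q(x)=R_z\setminus P(x).$$

The map b_z preserves + and ∧, and P(z,f)≡Φ(b_z(f)).

Call (z,f) and (z′,f′) *compatible* if z≠z′ and f(n)=f′(n) whenever z↾n=z′↾n. Compatibility is an open relation, and every nonempty open subset of X contains a compatible pair. Put

$$\operatorname{Conf}(x,x')=(P(x)\cap Q(x'))\cup(Q(x)\cap P(x')).$$

Define a graph 𝒢 on 2^ω×X by joining (w,x) and (w′,x′) when

$$w\ne w',\qquad x,x'\text{ are compatible},\qquad \|\operatorname{Conf}(x,x')\|>\Delta(w,w').$$

Here Δ(w,w′) is the first place where w and w′ differ. The graph is open in the separable metrizable topology induced by the injection (w,x)↦(w,x,P(x),Q(x)). Apart from this remark, all topological notions in X refer to its Polish topology.

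**Lemma 2.** *𝒢 has no uncountable clique.*

*Proof.* Suppose Y is one. By compatibility there is F:2^{<ω}→C with F(z↾n)=f(n) for all (w,(z,f))∈Y and all n. Put b=⋁_t(a_t∧F(t)) and W=Φ(b).

If (w,x)∈Y and x=(z,f), then b∧b_z(1_ω)=b_z(f). Hence ‖P(x)∖W‖+‖Q(x)∩W‖ is finite. This sum is bounded by a single m<ω on an uncountable subset of Y. Any two members of that subset satisfy ‖Conf(x,x′)‖≤2m. Two of them have Δ(w,w′)≥2m, and these are not joined. ∎

To prove Theorem A, **assume that 𝒢 has a proper colouring with κ<cov(ℳ) colours**. We shall reach a contradiction in §5.

**Lemma 3.** *There are z∈2^ω and Borel maps L_i:G→P(ω), for i<κ, such that every f outside a negligible set satisfies P(z,f)≡L_i(f) for some i.*

*Proof.* For each x∈X there are a colour and an s∈2^{<ω} such that the set of w for which (w,x) has that colour is dense in [s]. Suppose compatible x,x′ are assigned the same colour and the same s. Choose w⊃s⌢0 and w′⊃s⌢1 such that (w,x) and (w′,x′) both have that colour. These vertices are not joined, so ‖Conf(x,x′)‖≤|s|.

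Thus X=⋃_{i<κ}X_i, with numbers m_i<ω such that ‖Conf(x,x′)‖≤m_i for all compatible x,x′∈X_i.

For finite p,q⊆ω let F(i,p,q) be the closure of

$$\{x\in X_i:p\subseteq P(x),\ q\subseteq Q(x)\},$$

and let U(i,p,q) be the interior of F(i,p,q). If U(i,p,q) meets U(i,p′,q′), their intersection contains a compatible pair. As compatibility is open, we can move this pair into the two sets whose closures were taken. Hence

$$U(i,p,q)\cap U(i,p',q')\neq\emptyset\ \Longrightarrow\ \|(p\cap q')\cup(q\cap p')\|\le m_i.\tag{1}$$

The union of all the nowhere dense sets F(i,p,q)∖U(i,p,q) is negligible. Choose z such that its section N at z is negligible. Define

$$\mathcal K_i(f)=\{A\subseteq R_z:\ \forall l\ \ (z,f)\in U(i,\,A\cap l,\,(R_z\setminus A)\cap l)\}.$$

This set is compact. By (1), any two of its members A,A′ satisfy A≈_{m_i}A′. Let L_i(f) be its lexicographically least member, or ∅ if it has none. By König's lemma, the set of f for which 𝒦_i(f) meets a given cylinder is Borel. So L_i is Borel.

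If f∉N and (z,f)∈X_i, then P(z,f)∈𝒦_i(f), and hence P(z,f)≡L_i(f). ∎

Fix this z. Write a_n=a_{z↾n} and Θ(f)=P(z,f). Note that Θ(f+g)≡Θ(f)+Θ(g).

## 4. Approximately additive maps

**Lemma 4.** *There are χ:G→P(ω) and K<ω such that:*

* (a) *χ(f+g)≈_K χ(f)+χ(g) for all f,g;*
* (b) *for every l there is n such that χ(f)∩l=∅ for all f∈G_n;*
* (c) *Θ+χ takes at most κ values modulo I.*

*Proof.* Choose comeager sets Y_i⊆G, invariant under translation by Γ, such that L_i↾Y_i is continuous. Enlarge the negligible set N from Lemma 3 to contain every G∖Y_i.

For i,j,k<κ and m<ω consider the Borel set

$$S=S(i,j,k,m)=\{(f,g):L_i(f)+L_j(g)\approx_m L_k(f+g)\},$$

and choose an open set S° such that S△S° is meager. Let Z⊆G² be the union of all Γ²-translates of all the sets S△S°, together with all pairs (f,g) for which f, g or f+g lies in N. Then Z is negligible.

Choose f₀∉N with Z_{f₀} negligible. Fix i with Θ(f₀)≡L_i(f₀), and put

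$$\delta(t)=L_i(f_0+t)+L_i(f_0)\qquad(t\in\Gamma).$$

Then δ is continuous on Γ, and δ(0)=∅.

Let g∉Z_{f₀}. Since Θ is additive modulo I, there are j,k,m with Θ(g)≡L_j(g) and (f₀,g)∈S=S(i,j,k,m). By the definition of Z we have (f₀,g)∈S°. So there is n such that, for all s,t∈Γ_n, the pair (f₀+s,g+t) lies in S°, and hence in S. The pairs (f₀+s+t,g) and (f₀+s,g+t) have the same sum. Comparing them gives

$$\delta(s+t)+\delta(s)\approx_{2m}L_j(g+t)+L_j(g)\qquad(s,t\in\Gamma_n).\tag{2}$$

This remains true when n is increased.

Apply this to one particular g, obtaining numbers m₀ and n₀. Put K=4m₀. Comparing (2) with its instance s=0 gives

$$\delta(s+t)\approx_K\delta(s)+\delta(t)\qquad(s,t\in\Gamma_{n_0}).$$

Fix a nonprincipal ultrafilter 𝒰 on ω and define

$$\chi(f)=\lim_{p\to\mathcal U}\delta\big(f\wedge 1_{[n_0,p)}\big).$$

Then (a) holds because ≈_K is closed, and (b) holds because δ is continuous at 0.

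For (c), assign to each g∉Z_{f₀} a *type* (j,m,n,g↾n), where n≥n₀, Θ(g)≡L_j(g), and (2) holds. There are at most κ types. Suppose g and g′ have the same type. Then t_p=(g+g′)∧1_{[n₀,p)} belongs to Γ_n, and g+t_p converges to g′ within Y_j. Taking s=0 and t=t_p in (2) and passing to the limit, we get

$$\chi(g)+\chi(g')\equiv\chi(g+g')\equiv L_j(g')+L_j(g)\equiv\Theta(g')+\Theta(g).$$

So Θ+χ takes at most κ values modulo I outside Z_{f₀}. Every f∈G is a sum of two elements outside Z_{f₀}, because Z_{f₀}∪(f+Z_{f₀}) is negligible. Since Θ+χ is additive modulo I, (c) follows. ∎

We next recall Bogolyubov's lemma, with its standard proof.

**Lemma 5.** *If Y⊆𝔽₂^d has density ε>0, then Y+Y+Y+Y contains a subspace of codimension at most ε^{-2}.*

*Proof.* Let h(ξ) be the normalized Fourier coefficients of the indicator of Y. They are real, h(0)=ε, and Σh(ξ)²=ε. So Λ={ξ : h(ξ)²>ε³} has at most ε^{-2} elements. If v is orthogonal to Λ, the fourfold convolution of the indicator at v equals

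$$\sum_\xi h(\xi)^4(-1)^{\xi\cdot v}\ \ge\ \varepsilon^4-\varepsilon^3(\varepsilon-\varepsilon^2)>0.$$

Hence v∈Y+Y+Y+Y. ∎

The point of the next lemma is that the error 4K does not depend on l.

**Lemma 6.** *Let A be a countable Boolean algebra and l<ω. Suppose ψ:A→P(l) satisfies ψ(a+a′)≈_K ψ(a)+ψ(a′) for all a,a′. Then there are finitely many ultrafilters v₁,…,v_r on A such that for every a∈v₁∩…∩v_r there is c≤a with ψ(c)≈_{4K}ψ(1).*

*Proof.* Let r=4^l. Write A as an increasing union of finite subalgebras A_p, and regard each as a vector space over 𝔽₂.

The map ψ is constant on some Y⊆A_p of density at least 2^{-l}. By Lemma 5, Y+Y+Y+Y contains a subspace V of codimension at most r. Every v∈V satisfies ψ(v)≈_{3K}∅. The atoms of A_p span A_p/V, so there is a sum c_p of at most r atoms with 1+c_p∈V. It follows that ψ(c_p)≈_{4K}ψ(1).

Choose atoms e_{p,1},…,e_{p,r} of A_p, with repetitions allowed, whose join is above c_p. Choose ultrafilters v_{p,q} on A with e_{p,q}∈v_{p,q}. Along some subsequence of the p's, v_{p,q} converges to an ultrafilter v_q for each q≤r.

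Let a belong to every v_q. For large p in the subsequence, a belongs to A_p and to every v_{p,q}. Then e_{p,q}≤a for all q, and so c_p≤a. ∎

## 5. End of the proof of Theorem A

For nonempty finite S⊆ω, identify C^S with the set of elements of G supported in S. Its unit is 1_S. For every such S and every l, apply Lemma 6 to C^S and the map f↦χ(f)∩l.

Each resulting ultrafilter has the form {f : f(n)∈u}, where n∈S and u is an ultrafilter on C. Let D be the countable set of all u that arise. Since a_n is large, we can choose a nonzero d_n≤a_n avoiding D. Put

$$W=\Phi\Big(\bigvee_n d_n\Big),\qquad H=\{f\in G:\ f(n)\wedge d_n=0\text{ for all }n\}.$$

Then H is a closed subgroup of G and an ideal of the Boolean algebra G.

Each of the finitely many ultrafilters chosen for (S,l) contains an element of H∩C^S. The join of these elements lies in H and in all these ultrafilters. So Lemma 6 gives:

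$$\text{for all such }S,l\text{ there is }t\in H\cap C^S\text{ with }\ \chi(t)\cap l\approx_{4K}\chi(1_S)\cap l.\tag{3}$$

Let ρ(f)=‖χ(f)∩W‖. By Lemma 4(a),

$$\rho(f+g)\le\rho(f)+\rho(g)+K.\tag{4}$$

Moreover,

$$\text{if }f_p\to f\text{ and }\rho(f_p)\le r\text{ for all }p,\text{ then }\rho(f)\le r+K.\tag{5}$$

Indeed, given l, Lemma 4(b) gives χ(f+f_p)∩l=∅ for large p. Then Lemma 4(a) gives ‖χ(f)∩W∩l‖≤r+K.

For f∈H, the element b_z(f) is disjoint from ⋁d_n, so Θ(f)∩W∈I. By Lemma 4(c), the group homomorphism H→P(ω)/I induced by f↦χ(f)∩W therefore takes at most κ values. Its kernel is the union of the sets

$$H_r=\{f\in H:\rho(f)\le r\}\qquad(r<\omega).$$

Thus the Polish group H is covered by κ translates of the sets H_r. Since κ<cov(ℳ), some H_r is somewhere dense in H. The closure of H_r+H_r then contains H∩G_n for some n. By (4) and (5), ρ≤2r+2K on H∩G_n.

Now (3) gives ρ(1_S)≤2r+6K for all finite S⊆ω∖n. By (5), ρ(1_S)≤2r+7K for all S⊆ω∖n. Hence, for all S⊆ω∖n,

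$$\big(\Theta(1_S)+\chi(1_S)\big)\cap W\ \equiv\ \Theta(1_S)\cap W\ \equiv\ \Phi\Big(\bigvee_{j\in S}d_j\Big).$$

The left side takes at most κ values modulo I. The right side takes 𝔠 values, because the d_j are nonzero and pairwise disjoint and Φ represents an embedding. This contradicts κ<cov(ℳ)≤𝔠.

So 𝒢 has chromatic number at least cov(ℳ). Together with Lemma 2, this proves Theorem A. ∎

## 6. Proof of Theorem B

It suffices to consider graphs E∩X², where X⊆2^ω and E⊆(2^ω)² is open, symmetric and irreflexive. Indeed, if (U_n) is a base of a separable metrizable space, then y↦{n : y∈U_n} is injective and has a continuous inverse.

A set is *E-independent* if it contains no E-edge. For closed sets this property is absolute.

**Lemma 7.** *Let (M_ξ)_{ξ<ω₁} be an increasing sequence of inner models of ZFC whose union contains all reals, with E coded in M₀. Suppose x_ξ∈2^ω∩M_{ξ+1} lies in no closed E-independent set coded in M_ξ. Then some ccc poset of size ℵ₁ forces an uncountable E-clique inside {x_ξ : ξ<ω₁}.*

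*Proof.* We first prove the following by induction on n.

**Claim.** Let F⊆(2^ω)^n be closed and coded in M_η. Suppose p=(x_{ξ₀},…,x_{ξ_{n−1}})∈F, where η≤ξ₀<…<ξ_{n−1}. Then there is q∈F with (p_i,q_i)∈E for all i<n.

The case n=0 is trivial. For n>0 write p=(p′,x). The section F_{p′} is coded in M_{ξ_{n−1}}. So is the set of its points that have no E-neighbour in F_{p′}. That set is closed and independent, so it omits x. Hence there is a clopen set J meeting F_{p′} with {x}×J⊆E.

The set F′={q′ : ∃y∈J (q′,y)∈F} is compact, is coded in M_η, and contains p′. Apply the induction hypothesis to F′ and append a suitable y∈J. This proves the claim.

The x_ξ are distinct, since singletons are independent. Let ℚ be the poset of finite cliques in {x_ξ : ξ<ω₁}, ordered by reverse inclusion.

Consider an uncountable family of conditions. Passing to a Δ-system and removing the root, we may assume they are pairwise disjoint n-tuples, listed by increasing index. We may also assume that they all lie in one clopen box ∏J_i with J_i×J_j⊆E for i≠j.

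The closure F of the family is coded in some M_η. Choose a member p with all indices above η. By the claim and the openness of E, some member q of the family has (p_i,q_i)∈E for all i. Then p∪q is a clique. Thus ℚ is ccc.

By the ccc, some condition forces that uncountably many of the singletons {x_ξ} are in the generic filter. Restrict ℚ below that condition. ∎

Let T={α<λ : cf α=ω₁}. Put A_α=α×ω×Fn(α,α), where Fn denotes the set of finite partial functions. Fix a diamond sequence D_α⊆A_α, for α∈T, that guesses every subset of A_λ stationarily often. Diamond also gives λ^{<λ}=λ.

We build a finite support ccc iteration (ℙ_α)_{α≤λ}. Each iterand has an ordinal below λ as its underlying set. We may thus take the conditions to belong to Fn(λ,λ), with |ℙ_α|<λ for α<λ. Write 𝐆_α for the generic filter and V_α=V[𝐆_α]. By our cardinal arithmetic, V_α has fewer than λ reals when α<λ.

At stages outside T, use the usual bookkeeping to force MA and 𝔠=λ. At a stage α∈T, decode D_α into the reals

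$$\{n:\ \exists p\in\mathbf G_\alpha\ (\gamma,n,p)\in D_\alpha\}\qquad(\gamma<\alpha).$$

Suppose the real with index 0 codes an open graph on 2^ω, and some ccc poset of size ℵ₁ adds an uncountable clique for it among the other decoded reals. Then force with such a poset. Otherwise force trivially.

In V_λ we have cov(ℳ)=𝔠=λ. Suppose that in V_λ the graph E∩X² has chromatic number λ. Let y₀ code E. For 0<γ<λ choose y_γ∈X outside all closed E-independent sets coded in V_γ. This is possible because there are fewer than λ such sets.

Using nice names, find D⊆A_λ in V that decodes to (y_γ)_{γ<λ} and has only countably many triples with any given first coordinate. For club many α, for each γ<α the triples with first coordinate γ all lie in some A_β with β<α. Choose such an α∈T with D_α=D∩A_α.

At stage α the decoded sequence is (y_γ)_{γ<α}, and each of its terms belongs to an earlier model. Choose in V an increasing cofinal sequence (γ_ξ)_{ξ<ω₁} of nonzero ordinals in α such that y₀∈V_{γ₀} and y_{γ_ξ}∈V_{γ_{ξ+1}}. Every real of V_α lies in some V_{γ_ξ}. So Lemma 7 applies in V_α, with M_ξ=V_{γ_ξ} and x_ξ=y_{γ_ξ}.

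Stage α therefore adds an uncountable E-clique contained in X. It remains uncountable in V_λ. Hence wOCA holds there. ∎

## 7. Proof of Theorem C

Write RO(Y) for the complete algebra of regular open subsets of Y. If π:Y′→Y is a continuous open surjection, taking preimages commutes with interior and closure. We use this to regard RO(Y) as a subalgebra of RO(Y′).

### 7.1. An embedding lemma

The following recursion is modelled on the proof of Parovičenko's theorem.

**Lemma 8.** *Let (Y_δ)_{δ<ω₁} be an inverse system of nonempty zero-dimensional spaces with continuous open surjections as bonding maps. Suppose D_δ⊆Y_δ are countable dense sets, and D_δ projects onto D_β for β<δ. Then ⋃_δ RO(Y_δ) embeds into P(ω)/fin.*

*Proof.* A *δ-pair* is a pair (y,u), where y∈D_δ and u is an ultrafilter on RO(Y_δ) containing all clopen neighbourhoods of y. For β≤δ, a δ-pair (y′,u′) *extends* a β-pair (y,u) if y′ projects to y and u⊆u′.

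Given a β-pair (y,u) and any y′∈D_δ projecting to y, there is an extension (y′,u′). Indeed, the projection of a clopen neighbourhood of y′ is a neighbourhood of y, so it meets every member of u. Thus u and the clopen neighbourhoods of y′ together have the finite intersection property.

We construct δ-pairs p^δ_k=(y^δ_k,u^δ_k), for k<ω, such that:

1. each y∈D_δ equals y^δ_k for infinitely many k;
2. if β<δ, then p^δ_k extends p^β_k for all but finitely many k.

The case δ=0 is immediate. For δ>0 choose β₀≤β₁≤… below δ such that every β<δ is at most some β_i. List D_δ as (s_i)_{i<ω}, with each point repeated infinitely often. By the induction hypothesis we can choose

$$0=m_0\le k_0<m_1\le k_1<\cdots$$

such that p^{β_i}_k extends p^{β_j}_k whenever j≤i and k≥m_i, and such that s_i projects to y^{β_i}_{k_i}. For m_i≤k<m_{i+1}, let p^δ_k be an extension of p^{β_i}_k, chosen with first coordinate s_i when k=k_i. Both requirements hold.

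Send b∈RO(Y_δ) to the class of {k : b∈u^δ_k}. By 2, this is a well-defined homomorphism on the union. If b≠∅, then b contains a point of D_δ, so its image is nonzero by 1. ∎

### 7.2. The space

Let Z_i={0,…,2^{i+1}−1} and Z=∏_{i<ω}Z_i. A *box* is a product ∏W_i of nonempty sets W_i⊆Z_i such that

$$0\in W_i\text{ for all but finitely many }i,\qquad \sum_i\frac{|Z_i\setminus W_i|}{|Z_i|}<\infty.$$

The intersection of two boxes is empty or a box. Give Z the topology with the boxes as a base. It refines the product topology, so boxes are clopen. Boxes are a variant of the slaloms used in [1, 2]. Let **1**∈Z be the constant sequence 1.

Fix injections e_γ:γ→ω for γ<ω₁. For δ≤ω₁ let X_δ be the subspace of the product Z^δ consisting of all x such that

$$\big(x_\alpha(e_\gamma(\alpha)),\,x_\gamma(e_\gamma(\alpha))\big)\ne(0,0)\qquad\text{for all }\alpha<\gamma<\delta.\tag{6}$$

Put X=X_{ω₁}. The restriction maps X_δ→X_β are continuous. They are onto, since a point can be extended by coordinates equal to **1**.

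We use the following notation three times. Let

$$U=\{y\in X_\delta:y_\gamma\in W^\gamma\text{ for all }\gamma\in F\}$$

be a basic open set, where F⊆δ is finite and each W^γ is a box. Let x∈U. Choose n so large that:

* W^γ_i contains both 0 and a nonzero element whenever γ∈F and i≥n;
* e_γ(α)<n for all α<γ in F.

Let F′ be the finite set F∪⋃_{γ∈F}{α<γ : e_γ(α)<n}.

**The restriction maps are open.** Let β<δ. The conditions

$$y_\gamma\in W^\gamma\ \ (\gamma\in F\cap\beta),\qquad y_\alpha\restriction n=x_\alpha\restriction n\ \ (\alpha\in F'\cap\beta)$$

define a neighbourhood of x↾β in X_β. Extend any y in this neighbourhood as follows. For γ∈F∖β choose y_γ∈W^γ that agrees with x_γ below n and is nonzero from n on. Let all other new coordinates be **1**.

To check (6), let α<γ with γ≥β, put i=e_γ(α), and suppose y_γ(i)=0. Then γ∈F and i<n. Hence α∈F′ and x_γ(i)=0, so x_α(i)≠0. Since y_α(i) is either x_α(i) or 1, it is nonzero. Thus the extension belongs to U.

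**Countable dense sets.** For δ<ω₁, let D_δ consist of the points of X_δ in which finitely many coordinates are eventually zero and all others equal **1**. This set is countable and projects onto D_β for β<δ. To see that it is dense, start with x∈U. Replace x_γ(i) by 0 for γ∈F and i≥n, and replace every coordinate outside F by **1**. The result lies in U∩D_δ.

**RO(X) carries a strictly positive finitely additive measure.** Let μ be the product measure on Z^{ω₁} obtained from the uniform measures on the Z_i. Define r:Z^{ω₁}→X by changing w_γ(i) to 1 whenever some α<γ satisfies e_γ(α)=i and w_α(i)=w_γ(i)=0. All other entries are unchanged. No new zeros are created, so r(w) satisfies (6).

Each entry of r(w) depends on at most two entries of w. Hence ν(A)=μ(r^{-1}[A]) defines a finitely additive probability measure on the algebra generated by the basic clopen subsets of X.

Given x∈U as above, consider the set of w with

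$$w_\alpha\restriction n=x_\alpha\restriction n\ \ (\alpha\in F'),\qquad w_\gamma(i)\in W^\gamma_i\setminus\{0\}\ \ (\gamma\in F,\ i\ge n).$$

It has positive measure, by the summability condition on boxes and because Σ1/|Z_i|<∞. For such w we have r(w)_γ=w_γ∈W^γ for all γ∈F. Therefore ν(U)>0.

Extend ν to a finitely additive probability measure on RO(X), by the Hahn–Banach theorem. The extension is strictly positive. In particular, X is ccc.

**RO(X) is not σ-centered.** First, any x∈X has only countably many eventually zero coordinates. Indeed, if x_α and x_γ both vanish from n on and α<γ, then e_γ(α)<n by (6). Since e_γ is injective, at most n+1 coordinates vanish from n on.

Now let u_j, for j<ω, be ultrafilters on RO(X). Define x^j_α(i) to be the unique v∈Z_i such that {x∈X : x_α(i)=v}∈u_j. Any two of these members of u_j intersect, so x^j∈X.

Choose α such that no x^j_α is eventually zero. Then choose distinct numbers i_j with x^j_α(i_j)≠0. The set

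$$W=\{v\in Z:\ v(i_j)\ne x^j_\alpha(i_j)\text{ for all }j\}$$

is a box. The clopen set {x∈X : x_α∈W} is nonempty, as we may take all other coordinates to be **1**. It belongs to no u_j. So RO(X) is not σ-centered.

**RO(X)^ω embeds into P(ω)/fin.** We have RO(X)^ω≅RO(ω×X). By the ccc, every element of this algebra is the join of countably many basic open sets. Hence

$$\operatorname{RO}(\omega\times X)=\bigcup_{\delta<\omega_1}\operatorname{RO}(\omega\times X_\delta).$$

Apply Lemma 8 to the spaces ω×X_δ and the dense sets ω×D_δ.

The algebra B=RO(X) embeds diagonally into B^ω. So B has all the properties in Theorem C, except possibly countable generation.

### 7.3. Countable generation

We use almost disjoint coding [8] and the standard description of two-step iterations [7, Chapter 16]. Since X is ccc and has weight at most 𝔠, we have |B|≤𝔠. Fix an almost disjoint family (A_b)_{b∈B} of infinite subsets of ω.

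In the extension by a B-generic filter 𝐆, let ℚ consist of the pairs (s,F) with s∈2^{<ω} and F⊆𝐆 finite. An extension of (s,F) enlarges s and F and places no new 1 in ⋃_{b∈F}A_b. This poset is σ-centered. It adds a set a⊆ω such that

$$b\in\mathbf G\iff a\cap A_b\text{ is finite}.$$

Moreover, a condition (s,F) is in the ℚ-generic filter exactly when s is an initial segment of the characteristic function of a and a∩A_b⊆|s| for all b∈F.

Let B* be the completion of the two-step iteration of B and ℚ. By these two equivalences, the complete subalgebra generated by the values ⟦n∈ȧ⟧, for n<ω, contains B and a dense subset of B*. So these countably many elements completely generate B*. Since B* contains B, it is not σ-centered.

The elements of B* are the B-names for elements of the completion of ℚ, modulo forced equality. That completion is forced to be σ-centered, so there is a name j for a Boolean embedding of it into P(ω). The map

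$$\dot q\longmapsto\big([\![\,n\in j(\dot q)\,]\!]\big)_{n<\omega}$$

is then a Boolean embedding of B* into B^ω. Thus B* embeds into P(ω)/fin. It also inherits from B^ω the strictly positive measure (b_n)↦Σ2^{-n-1}ν(b_n). This proves Theorem C. ∎
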